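\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\HH}{\mathsf H}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth densities for directed polymers]{Smooth densities and exponentially small intervals for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limit of the normalized partition function of a directed polymer on $\Z^d$ has a smooth density throughout the weak disorder phase. The environment need only be non-constant with exponential moments, so it may take just two values. For bounded environments we prove a local limit theorem in intervals of exponentially small length, down to the weight of one typical path.
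\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $(S_k)_{k\ge0}$ be the simple random walk on $\Z^d$ started at $0$, with law $P$ and expectation $E$. Let $\omega(k,x)$, $k\ge1$, $x\in\Z^d$, be independent copies of a real random variable $\omega_0$, with joint law $\PP$. Given $\beta>0$, define the \emph{weights} $X(k,x)=e^{\beta\omega(k,x)}/\EE e^{\beta\omega_0}$. The normalized partition function of the directed polymer is
$$W_n=E\prod_{k=1}^n X(k,S_k).$$
As Bolthausen \cite{Bo} observed, this is a martingale, and its limit $W_\infty$ is either almost surely zero or almost surely positive. The second case is called \emph{weak disorder}. It occurs only for $d\ge3$, and it does occur there for small $\beta$ (see \cite{C}).

Much is known about this phase. Comets and Yoshida \cite{CY} proved that the polymer is diffusive in all of it. Comets and Liu \cite{CL} described the fluctuations of $W_\infty-W_n$ for small $\beta$, and Junk and Lacoin \cite{JL} studied the power-law tail of $W_\infty$.

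The local structure of the law of $W_\infty$ is less well understood. For the corresponding martingales on trees, absolute continuity is classical (see \cite{BG}, \cite{L}, and \cite{DGK} for branching in a random environment). The proofs use an equation for the characteristic function which expresses the independence of subtrees. On a lattice, partition functions started at neighbouring points share almost all their weights, and this equation is lost. If $\omega_0$ has a density, then so does $W_\infty$, because it is an increasing affine function of any one weight. For a discrete environment, such as Bernoulli disorder, the existence of a density appears to have been open even for small $\beta$.

In this paper we show that a density always exists and that it is smooth. We also determine the probability that $W_n$ falls in a very short interval. This concerns the law of the partition function, and is different from the local limit theorems for the end-point of the polymer.

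\medskip
\noindent{\bf Standing Assumptions.}

(A) {\it $\omega_0$ is not constant, and $\EE e^{s\omega_0}<\infty$ for all $s\in\R$.}

(B) {\it $d\ge3$ and weak disorder holds.}
\medskip

Condition (A) is always in force. Condition (B) is used only where it is mentioned. Write $X$ for a generic weight, and set
\begin{equation}
\gamma=\log(2d)-\EE\log X>0 .
\end{equation}
Thus a fixed path of length $n$ typically contributes $e^{-\gamma n+o(n)}$ to $W_n$.

\begin{thm}\label{t1}
There is $\theta=\theta(d)\in(0,1)$ such that, under {\rm(A)} and {\rm(B)}, the following hold for every compact interval $J\subset(0,\infty)$.

{\rm(a)} $W_\infty$ has a density $f\in C^\infty(0,\infty)$. Moreover, for some $C>0$,
$$\sup_J|f^{(k)}|\le C^{k+1}(k!)^{1/\theta},\qquad k\ge0 .$$

{\rm(b)} If $\delta_n\to0$ and $\delta_n\exp(n^{\theta/2})\to\infty$, then
\begin{equation}\label{llt}
\lim_{n\to\infty}\ \sup_{x\in J}\Big|\frac{\PP(x\le W_n\le x+\delta_n)}{\delta_n}-f(x)\Big|=0 .
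\end{equation}

{\rm(c)} If $\omega_0$ is bounded, then \eqref{llt} holds whenever $\delta_n\to0$ and $\delta_ne^{\gamma n}\to\infty$.
\end{thm}

At every temperature we have the corresponding upper bound, up to a power of $n$.

\begin{thm}\label{t2}
Let $d\ge3$, let $\beta>0$ be arbitrary, and let $\omega_0$ be bounded. There is $C>0$ such that
$$\PP(y\le W_n\le y+\delta)\le C\,n^{d+1}\,\frac{\delta}{y}\qquad\text{whenever } n\ge1,\ \ e^{-\gamma n}\le\delta\le y .$$
\end{thm}

\subsection{On the scope of the results}

\subsubsection{Remarks on the assumptions and the rate}

(a) Theorem \ref{t1} needs no moment of $W_\infty$ beyond the first. It applies outside the $L^2$ region, and at the critical temperature whenever weak disorder holds there. No non-lattice or Diophantine condition is imposed on $\omega_0$ or on $X$.

(b) The rate $\gamma$ in (c) cannot be replaced by $\gamma+\epsilon$ with $\epsilon>0$ depending only on $d$. Suppose that $e^{\beta\omega_0}$ equals $2$ with probability $q$ and $1$ otherwise. For small $q$ the martingale is bounded in $L^2$, so (B) holds. Here $\gamma=\log(2d(1+q))-q\log2$, and $W_n$ is an integer multiple of $e^{-(\gamma+q\log2)n}$. Hence \eqref{llt} fails when $\delta_n$ is half of this number.

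(c) We do not prove that $f$ is everywhere positive. We also do not know whether boundedness is needed in Theorem \ref{t1}(c).

\subsubsection{Remarks on the method}

Two space-time sites on a line parallel to $(1,\pm e_1)$ are joined by only one path. The weight of a long straight segment therefore appears as a factor in the coefficient of a monomial of bounded degree in $W_n$. Given a frequency $\xi$, we choose the length of the segment so that this coefficient has size close to $1/|\xi|$. Each such segment produces some cancellation in $\EE e^{i\xi W_n}$, and the task is to use many segments at once.

For moderate frequencies we place the segments in distant blocks (Sect.~5). For exponentially large frequencies we place them on parallel lines, which interact in a triangular way (Sect.~6). The two resulting estimates are stated in Sect.~3, and Theorems \ref{t1} and \ref{t2} are deduced from them in Sect.~4.

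\section{Preliminaries}

\subsection{Partition functions and the size-biased law}

Positive constants $c,C$ may change from line to line. They may depend on $d$, $\beta$, the law of $\omega_0$ and the cut-off function introduced in Sect.~3. We write $|x|$ for the $\ell^1$ norm on $\Z^d$, and $\FF_k$ for the $\sigma$-algebra generated by the weights up to time $k$. For $0\le a\le b$ put
$$Z_{a,b}(x,y)=E\Big[\prod_{k=a+1}^bX(k,x+S_{k-a})\,;\ x+S_{b-a}=y\Big].$$
With $n$ fixed, set
$$F_k(x)=Z_{0,k}(0,x),\qquad B_k(x)=\sum_yZ_{k,n}(x,y).$$
Then $\EE B_k(x)=1$ and $W_n=\sum_xF_k(x)B_k(x)$ for $0\le k\le n$. The polymer measure $\mu_n$ has density $W_n^{-1}\prod_{k\le n}X(k,S_k)$ with respect to $P$.

We use two results of Comets and Yoshida \cite{CY}, valid under (A) and (B).

\medskip
(UI) {\it The family $(W_n)$ is uniformly integrable.}

(CLT) {\it For every bounded continuous $u$ on $\R^d$, the $\mu_n$-expectation of $u(S_n/\sqrt n)$ converges in $\PP$-probability to the integral of $u$ against the centred Gaussian law with covariance $d^{-1}I$.}
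\medskip

Let $\tP_T$ be the law of $(\omega,S)$ with density $\prod_{k\le T}X(k,S_k)$ with respect to $\PP\otimes P$. This is the usual size-biased law (see \cite{Bi}). Under $\tP_T$ the path is a simple random walk, the environment has law $W_T\PP$, and the conditional law of the path given $\omega$ is $\mu_T$. For $0\le a<b\le T$, the path and the environment in the time interval $(a,b]$, seen from $(a,S_a)$, have law $\tP_{b-a}$. By (UI), events of the environment whose $\PP$-probability tends to $0$ also have $\tP_T$-probability tending to $0$.

\subsection{Two elementary lemmas}

The first lemma is the standard differencing, or decoupling, argument (compare \cite{CTV}).

\begin{lem}\label{diff}
There are $\kappa_0,c>0$ with the following property. Let $1\le k\le4$, let $X_1,\dots,X_k$ be independent copies of $X$, and let
$$\Phi=\kappa X_1\cdots X_k+R_1+\dots+R_k,$$
where $|\kappa|\le\kappa_0$ and $R_i$ is a real measurable function of the variables other than $X_i$. Then $\EE(1-\cos\Phi)\ge c\kappa^2$.
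\end{lem}

\begin{proof}
Take independent copies $X_i'$, and consider the $2^k$ values of $\Phi$ obtained by choosing $X_i$ or $X_i'$ for each $i$. Their alternating sum is $\kappa\Delta$, where $\Delta=\prod_i(X_i-X_i')$. Hence
$$\|e^{i\kappa\Delta}-1\|_2\le2^k\|e^{i\Phi}-1\|_2 .$$
By Fatou's lemma, $\liminf_{\kappa\to0}\kappa^{-2}\EE|e^{i\kappa\Delta}-1|^2\ge\EE\Delta^2>0$.
\end{proof}

\begin{lem}\label{tune}
Let $\Sigma_m=\sum_{i=1}^m(\log X_i-\EE\log X)$, where the $X_i$ are independent copies of $X$. For each $R\ge0$ there are $K,c>0$ such that, for all large $m$ and all $|u|\le R\sqrt m$,
$$\PP(u-K\le\Sigma_m\le u)\ge c\,m^{-1/2}.$$
\end{lem}

\begin{proof}
For $m\ge K^2$ the Berry--Esseen theorem bounds the probability from below by $(c_RK-C)m^{-1/2}$, with $c_R>0$ independent of $K$. Take $K$ large.
\end{proof}

\section{Decay of characteristic functions}

Write $\hat\chi(\eta)=\int\chi(w)e^{-i\eta w}dw$. By a \emph{cut-off function} we mean a smooth $\chi:\R\to[0,1]$, with compact support in $(0,\infty)$, such that
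\begin{equation}\label{gev}
|\hat\chi(\eta)|\le Ce^{-c|\eta|^{1/2}}.
\end{equation}
Bump functions of Gevrey class $2$ satisfy \eqref{gev}, so $\chi$ can be taken equal to $1$ on any given compact subset of $(0,\infty)$. Fix such a function, let $w_0=\min\operatorname{supp}\chi$, and put
$$\varphi_n(\xi)=\EE\big[\chi(W_n)e^{i\xi W_n}\big],\qquad 1\le n\le\infty .$$

\begin{thm}\label{t3}
Assume {\rm(B)}. There is $\theta=\theta(d)\in(0,1)$ such that, for all finite $n$,
$$|\varphi_n(\xi)|\le C\exp\big(-c\min(|\xi|,n)^\theta\big)\qquad\text{if }\ |\xi|\le\exp(n^{\theta/2}).$$
\end{thm}

\begin{thm}\label{t4}
Let $d\ge1$ and $\beta>0$ be arbitrary, and let $\omega_0$ be bounded. For all $n\ge1$ and $y>0$,
$$\big|\EE\big[\chi(W_n/y)e^{itW_n/y}\big]\big|\le C\exp\big(-c(\log|t|)^{d/2}\big)\qquad\text{if }\ n^{d+1}\le|t|\le ye^{\gamma n}.$$
\end{thm}

In both proofs the cut-off is removed in the same way. If $Y$ and $\Theta$ are real random variables with $|\Theta|\le1$, then Fourier inversion for $\chi$ and \eqref{gev} give
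\begin{equation}\label{remove}
\big|\EE[\Theta\,\chi(Y)e^{i\xi Y}]\big|\le C\sup_{|\xi|/2\le|\xi'|\le2|\xi|}\big|\EE[\Theta\,e^{i\xi'Y}]\big|+Ce^{-c|\xi|^{1/2}}.
\end{equation}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $\chi=1$ on a neighbourhood of $J$. Since $W_n\to W_\infty$ almost surely, $\varphi_n\to\varphi_\infty$ pointwise. Theorem \ref{t3} then gives
$$|\varphi_\infty(\xi)|\le Ce^{-c|\xi|^\theta},\qquad\xi\in\R .$$
So the law of $W_\infty$, multiplied by $\chi$, has a smooth density. Its $k$-th derivative is bounded by $C\int|\xi|^ke^{-c|\xi|^\theta}d\xi\le C^{k+1}(k!)^{1/\theta}$. Since $J$ is arbitrary and $W_\infty>0$ almost surely, (a) follows.

Put $R_n=\exp(n^{\theta/2})$ in case (b), and $R_n=e^{\gamma n}$ in case (c). For all large $n$,
\begin{equation}\label{dom}
|\varphi_n(\xi)|\le C(1+|\xi|)^{-2},\qquad|\xi|\le R_n .
\end{equation}
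For $|\xi|\le\exp(n^{\theta/2})$ this follows from Theorem \ref{t3}. In the remaining range of case (c) it follows from Theorem \ref{t4} with $y=1$, because $d/2>1$.

We finish with the usual Fourier reduction for short intervals (compare \cite{St}, and \cite{PS} for exponentially shrinking ones). Let $\psi$ be continuous and integrable, with $\hat\psi$ compactly supported. Then
$$\frac1{\delta_n}\EE\Big[\chi(W_n)\,\psi\Big(\frac{W_n-x}{\delta_n}\Big)\Big]=\frac1{2\pi}\int\hat\psi(\delta_n\xi)\,e^{-i\xi x}\varphi_n(\xi)\,d\xi .$$
Since $\delta_nR_n\to\infty$, the integrand vanishes for $|\xi|>R_n$ once $n$ is large. By \eqref{dom} and dominated convergence, the right-hand side tends to $\chi(x)f(x)\int\psi$, uniformly in $x$. For each $\epsilon>0$ there are such functions with $\psi_-\le\one_{[0,1]}\le\psi_+$ and $\int(\psi_+-\psi_-)<\epsilon$ (the Beurling--Selberg functions, see \cite{V}). This proves \eqref{llt}.
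\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\chi=1$ on $[1,2]$, and let $\nu$ be the law of $W_n/y$ multiplied by $\chi$. With $h=\delta/y\le1$, Esseen's concentration inequality gives
$$\PP(y\le W_n\le y+\delta)=\nu([1,1+h])\le Ch\int_{|t|\le1/h}|\hat\nu(t)|\,dt .$$
The range $|t|\le n^{d+1}$ contributes at most $2n^{d+1}$ to the integral. Since $1/h\le ye^{\gamma n}$, Theorem \ref{t4} bounds the rest by a constant.
\end{proof}

\section{Proof of Theorem 3}

Condition (B) is assumed in this section. Set
$$D=3d+3,\qquad p=7D+5,\qquad\theta=\frac1{(p+3)(6d+5)} .$$
For a large even integer $\ell$ put
$$T=\ell^{\,p+3},\qquad N=2T+2\ell .$$
Notice that $\ell^d\le T^{1/4}$.

\subsection{Spreading of the polymer}

We first derive a pointwise bound from (CLT). The proof adds entropies over scales, as in the method of local entropy averages \cite{HS}.

\begin{lem}\label{spread}
For every $\epsilon>0$,
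$$\tP_m\big(m^{-d-1}\le F_m(S_m)\le m^{-d/2+\epsilon}\big)\longrightarrow1\qquad(m\to\infty).$$
\end{lem}

\begin{proof}
The lower bound fails with probability
$$\EE\sum_xF_m(x)\one\{F_m(x)<m^{-d-1}\}\le(2m+1)^dm^{-d-1}.$$

For the upper bound, let $\HH$ denote Shannon entropy under $\tP_m$. Fix an integer $L\ge2$. Take nested partitions of $\Z^d$ into cubes of side $L^i$, and let $Q_i$ be the cube containing $S_m$. If $s=L^{2i+2}\le m$, then
\begin{align*}
\HH(Q_i\mid Q_{i+1},\omega)&\ge\HH(Q_i\mid Q_{i+1},\omega,S_{m-s})\\
&\ge\HH(Q_i\mid\omega,S_{m-s})-\HH(Q_{i+1}\mid S_{m-s}).
\end{align*}
The last entropy is bounded by a constant depending only on $d$, because $S$ is a simple random walk and $Q_{i+1}$ has side $\sqrt s$.

Let $\pi_s$ be the largest $\mu_s$-probability that $S_s$ lies in a given cube of side $\sqrt s/L$. By the Markov property of $\mu_m$ and the shift property of $\tP_m$,
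$$\HH(Q_i\mid\omega,S_{m-s})\ge\tE_s[-\log\pi_s].$$
Weak convergence to a Gaussian law is uniform on cubes. Hence (CLT) gives $\pi_s\le C_dL^{-d}$ with $\PP$-probability tending to $1$, and by (UI) the same holds under $\tP_s$. Since $-\log\pi_s\ge0$, we obtain
$$\HH(Q_i\mid Q_{i+1},\omega)\ge d\log L-C_d'\qquad\text{if }i\ge i_0(L),\ L^{2i+2}\le m .$$
Sum over $i$, let $m\to\infty$, and then let $L\to\infty$. This gives
$$\HH(S_m\mid\omega)\ge(d/2-o(1))\log m .$$

Put $\Xi=\log\big(\mu_m(S_m=x)/P(S_m=x)\big)$, evaluated at $x=S_m$. Since $\HH(S_m)\le\frac d2\log m+C$, we have
$$\tE_m\Xi=\HH(S_m)-\HH(S_m\mid\omega)=o(\log m).$$
Also $\tE_me^{-\Xi}=1$, so the negative part of $\Xi$ has mean at most $1$. It follows that $\Xi\le\frac\epsilon2\log m$ with probability tending to $1$. Finally, $F_m(S_m)\le Cm^{-d/2}W_me^{\Xi}$, and $W_m$ is tight under $\tP_m$ by (UI).
\end{proof}

Define the set of \emph{admissible displacements}
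$$\DD_m=\big\{z\in\Z^d:\ \PP(F_m(z)\ge m^{-d-1})\ge m^{-d-1}\big\}.$$
It is symmetric, and its elements satisfy $|z|\le m$.

\begin{lem}\label{adm}
We have $P(S_m\in\DD_m)\to1$. Moreover, there is $q_0>0$ such that $P(S_{2\ell}\in\DD_\ell)\ge2q_0$ for all large even $\ell$.
\end{lem}

\begin{proof}
Put $\epsilon_m=(2m+1)^dm^{-d-1}$. Outside an event of probability at most $\epsilon_m$, every $z\notin\DD_m$ has $F_m(z)<m^{-d-1}$. In that case $\sum_{z\notin\DD_m}F_m(z)\le\epsilon_m$. This sum is always at most $W_m$, and its mean is $P(S_m\notin\DD_m)$. So the first assertion follows from (UI).

For the second, the local limit theorem for $S$ gives $P(S_{2\ell}=z)\ge cP(S_\ell=z)$ when $\ell$ is even and $|z|\le\sqrt\ell$. Also $P(|S_\ell|\le\sqrt\ell)\ge c$.
\end{proof}

For $0\le j\le\ell$ put $b_j=jN$, $a_j=b_j+T$ and $a_j'=a_j+2\ell$. For $j<\ell$, the $j$-th \emph{window} is the time interval $(b_j,b_{j+1}]$. The $j$-th \emph{strip} is its middle part $(a_j,a_j']$.

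Call $(y,y')\in\Z^d\times\Z^d$ \emph{rich in window $j$} if there are $T$ pairs $(x_i,x_i')$ such that the $x_i$ are at mutual distances greater than $6\ell$ and
\begin{equation}\label{rich}
x_i'-x_i\in\DD_\ell,\qquad Z_{b_j,a_j}(y,x_i)\,Z_{a_j',b_{j+1}}(x_i',y')\ge T^{-2d-2}.
\end{equation}
Richness does not depend on the weights in the strip. It implies $|y'-y|\le N$.

\begin{lem}\label{richlem}
For all large even $\ell$,
$$\tP_N\big((0,S_N)\text{ is rich in window }0,\ F_N(S_N)\le1\big)\ge q_0 .$$
\end{lem}

\begin{proof}
Let $\epsilon=1/(8d+16)$. Let $\mathcal E$ be the event on which
\begin{gather*}
T^{-d-1}\le F_T(S_T)\le T^{-d/2+\epsilon},\qquad Z_{T,N}(S_T,S_N)\le T^{-d/2+\epsilon},\\
Z_{T+2\ell,N}(S_{T+2\ell},S_N)\ge T^{-d-1},\qquad F_N(S_N)\le1,\\
|S_N|\le T^{1/2+\epsilon},\qquad S_{T+2\ell}-S_T\in\DD_\ell .
\end{gather*}
By Lemmas \ref{spread} and \ref{adm} and the shift property, $\tP_N(\mathcal E)\ge2q_0-o(1)$.

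Let $\mathcal X(y')$ be the set of those $x$ for which some pair $(x,x')$ satisfies \eqref{rich} with $j=0$ and $y=0$. On $\mathcal E$ we have $S_T\in\mathcal X(S_N)$. If $(0,y')$ is not rich, a maximal separated subset of $\mathcal X(y')$ has fewer than $T$ points, so $\#\mathcal X(y')\le T(12\ell+1)^d$.

Under $\tP_N$, the triple $(\omega,S_T,S_N)$ has density $F_T(x)Z_{T,N}(x,y')$ with respect to $\PP$ and counting measure. On $\mathcal E$ this density is at most $T^{-d+2\epsilon}$. Therefore
$$\tP_N\big(\mathcal E,\ (0,S_N)\text{ not rich}\big)\le CT^{d/2+d\epsilon}\cdot T\ell^d\cdot T^{-d+2\epsilon}\le CT^{-1/8},$$
where we used $d\ge3$. This proves the lemma.
\end{proof}

\subsection{Cancellation in one block}

Consider a strip $(a,a']$, where $a'=a+2\ell\le n$, and fix all weights outside it. The \emph{block} at $x$ is the set of sites $(k,z)$ with $a<k\le a'$ and $|z-x|\le2\ell$. Put
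$$G(x)=\frac1{2d}\sum_{|z-x-e_1|=1}F_a(z),$$
so that $F_a(x)/2d\le G(x)\le W_a$.

\begin{lem}\label{block}
Let $\ell$ be large. Suppose that $x'-x\in\DD_\ell$ and
$$1\le\kappa:=|\xi|\,G(x)B_{a'}(x')\le e^{\gamma\ell/4}.$$
Fix also the weights in the strip outside the block at $x$. Let $Y$ be the contribution to $W_n$ of the paths meeting this block. Then, for every function $h$ of the weights in the block with $0\le h\le1$,
$$\big|\EE[h\,e^{i\xi Y}]\big|\le1-\tfrac12\ell^{-p},$$
where the expectation is over the weights in the block.
\end{lem}

\begin{proof}
Let $s$ be the least integer with $\kappa e^{-\gamma(2s-3)}\le\kappa_0\ell^{-D-1}$. For large $\ell$ we have $c\log\ell\le s\le\ell/4$. Consider the four sites
\begin{gather*}
v_0=(a+1,x+e_1),\qquad v_1=(a+s,x+se_1),\\
v_2=(a+2s,x),\qquad v_3=(a',x').
\end{gather*}
The function $Y$ is affine in each $X(v_i)$. Only one path joins $v_0$ to $v_1$, and only one joins $v_1$ to $v_2$. Hence the coefficient of $\prod_iX(v_i)$ in $\xi Y$ has modulus
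\begin{equation}\label{coef}
(2d)^{-2}\,\kappa\,e^{-\gamma(2s-3)}\,e^{\Sigma}\,Z^\circ,\qquad Z^\circ=\frac{Z_{a+2s,a'}(x,x')}{X(v_3)} .
\end{equation}
Here $\Sigma$ is the sum of $\log X-\EE\log X$ over the other $2s-3$ sites of these two segments. The variables $\Sigma$, $Z^\circ$, $X(v_0),\dots,X(v_3)$ are independent and involve only weights in the block.

Put $m=\ell/2-s\ge\ell/4$, and choose $z\in\DD_m$, which is possible by Lemma \ref{adm}. In $Z_{a+2s,a'}(x,x')$, keep only the paths which go from $x$ to $x+z$ in $m$ steps, return to $x$ in $m$ steps, and then go to $x'$ in $\ell$ steps. The three factors are independent, and the three displacements are admissible. Thus
$$\PP\big(Z_{a+2s,a'}(x,x')\ge\ell^{-D}\big)\ge\ell^{-D}.$$
By Markov's inequality, each of $X(v_3)$ and $Z^\circ$ exceeds $\ell^{D+1}$ with probability at most $\ell^{-D-1}$. Consequently
$$\PP\big(\ell^{-2D-1}\le Z^\circ\le\ell^{D+1}\big)\ge\tfrac12\ell^{-D}.$$
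By Lemma \ref{tune}, $-K\le\Sigma\le0$ with probability at least $c\ell^{-1/2}$. So \eqref{coef} lies in $[c\ell^{-3D-2},\kappa_0]$ with probability at least $c\ell^{-D-1/2}$. Applying Lemma \ref{diff} to the four variables $X(v_i)$, we get
$$\EE\big[1-\cos(\xi Y-\alpha)\big]\ge c\,\ell^{-7D-9/2}\ge\ell^{-p}\qquad\text{for all }\alpha\in\R .$$
Finally $h\cos u\le(1+\cos u)/2$ for all $u$. Take $\alpha$ to be an argument of $\EE[he^{i\xi Y}]$.
\end{proof}

\subsection{Choosing the strip}

A fixed strip may fail to contain many suitable blocks. We therefore choose among the $\ell$ strips, using weights which preserve the product structure over blocks.

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume that $\min(|\xi|,n)$ is large. Let $\ell$ be the largest even integer not exceeding $\min(|\xi|,n)^\theta$. Then $T^{6d+5}\le\min(|\xi|,n)$. Together with $|\xi|\le\exp(n^{\theta/2})$, this gives
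\begin{equation}\label{range}
\ell N\le n,\qquad T^{6d+4}\le|\xi|/2,\qquad2|\xi|\le e^{\gamma\ell/8}.
\end{equation}
The ball of radius $\ell N$ in $\Z^d$ has at most $T^{2d}$ points.

\smallskip
\noindent{\bf Step 1: a partition of unity.} For $0\le j<\ell$ put
$$V_j=\sum_{(y,y')\text{ rich in window }j}F_{b_j}(y)B_{b_{j+1}}(y').$$
This variable does not depend on the weights in strip $j$. Call a path \emph{good in window $j$} if $(S_{b_j},S_{b_{j+1}})$ is rich there and $Z_{b_j,b_{j+1}}(S_{b_j},S_{b_{j+1}})\le1$. Such paths contribute at most $V_j$ to $W_n$. Hence
$$W_n\le U+\sum_jV_j,$$
where $U$ is the contribution of the paths which are good in no window. By Lemma \ref{richlem}, independence of the windows and translation invariance, $\EE U\le(1-q_0)^\ell$.

Set
$$g_j=(1-e^{-TV_j})^\ell,\qquad\Theta_j=g_j\prod_{k<j}(1-g_k),$$
so that $1=\sum_j\Theta_j+\prod_j(1-g_j)$. If $W_n\ge w_0$ and $U\le w_0/2$, then some $V_j$ is at least $w_0/2\ell$. Therefore
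\begin{equation}\label{s1}
\EE\Big[\chi(W_n)\prod_j(1-g_j)\Big]\le\frac2{w_0}(1-q_0)^\ell+\ell e^{-w_0T/2\ell}\le Ce^{-c\ell}.
\end{equation}

\smallskip
\noindent{\bf Step 2: many suitable blocks.} Let $\Omega_j$ be the event
$$V_j\ge\frac1{3T},\qquad W_{a_j}\sum_{|x'|\le\ell N}B_{a_j'}(x')\le e^{\gamma\ell/8}.$$
It is determined by the weights outside strip $j$. If the first inequality fails, then $\Theta_j\le3^{-\ell}$. The second fails with probability at most $T^{2d}e^{-\gamma\ell/8}$. Thus
\begin{equation}\label{s2}
\EE[\Theta_j\one_{\Omega_j^c}]\le Ce^{-c\ell}.
\end{equation}

On $\Omega_j$ there is a rich pair $(y,y')$ with $F_{b_j}(y)B_{b_{j+1}}(y')\ge\frac13T^{-4d-1}$. Choose this pair, and the corresponding $(x_i,x_i')$, $1\le i\le T$, as functions of the weights outside strip $j$. By \eqref{rich} and the definition of $\Omega_j$,
$$T^{-6d-4}\le G(x_i)B_{a_j'}(x_i')\le e^{\gamma\ell/8},$$
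where $G$ is taken with $a=a_j$. In view of \eqref{range}, Lemma \ref{block} applies to the block at each $x_i$ and to every frequency $\xi'$ with $|\xi|/2\le|\xi'|\le2|\xi|$.

\smallskip
\noindent{\bf Step 3: factorization.} Expand each $1-g_k$ by the binomial theorem. This writes $\prod_{k<j}(1-g_k)$ as a linear combination of terms $e^{-Q}$, where $Q$ is a combination of $V_0,\dots,V_{j-1}$ with non-negative coefficients. The moduli of the coefficients of the terms $e^{-Q}$ have sum at most $2^{\ell^2}$.

Both $W_n$ and $Q$ have the form $\sum_xu(x)B_{a_j}(x)$, with $u\ge0$ finitely supported and $\FF_{a_j}$-measurable. The $x_i$ are more than $6\ell$ apart, so no path meets two of the blocks. Hence, once all weights outside the blocks are fixed,
$$W_n=Y_0+\sum_{i=1}^TY_i,\qquad Q=Q_0+\sum_{i=1}^TQ_i .$$
Here $Y_0$ and $Q_0$ are constants, and $(Y_i,Q_i)$ depends only on block $i$. All the $Q_i$ are non-negative, and $Y_i$ is the variable in Lemma \ref{block}. The blocks are independent. Applying that lemma with $h=e^{-Q_i}$, and recalling that $g_j\one_{\Omega_j}$ does not depend on strip $j$, we find
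$$\big|\EE[\Theta_j\one_{\Omega_j}e^{i\xi'W_n}]\big|\le2^{\ell^2}\big(1-\tfrac12\ell^{-p}\big)^T\le2^{\ell^2}e^{-\ell^3/2}.$$
By \eqref{remove}, $|\EE[\Theta_j\one_{\Omega_j}\chi(W_n)e^{i\xi W_n}]|\le Ce^{-c\ell}$. Summing over $j$ and using \eqref{s1} and \eqref{s2} gives $|\varphi_n(\xi)|\le Ce^{-c\ell}$, as required.
\end{proof}

\section{Proof of Theorem 4}

In this section $d\ge1$ and $\beta>0$ are arbitrary, and $A^{-1}\le X\le A$ for a constant $A>1$.

\subsection{A stopping time}

Put $M_k=\max_xF_k(x)$. Since $F_{k+1}(x)$ is a weight times an average of values of $F_k$, we have $M_{k+1}\le AM_k$. Let $C_0=\gamma+\log A$. The main step is the following conditional estimate.

\begin{prop}\label{rays}
Let $0\le\tau\le n$ be an integer and let $\ell=n-\tau$. On the event
\begin{equation}\label{level}
\tfrac12\le|\xi|M_\tau e^{-\gamma\ell}\le2e^{C_0}
\end{equation}
we have $|\EE[e^{i\xi W_n}\mid\FF_\tau]|\le C\exp(-c\,\ell^{d/2})$.
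\end{prop}

\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $|t|$ is large. Put
$$h_k=\log(|t|M_k/y)-\gamma(n-k),\qquad0\le k\le n .$$
Then $h_0\le0$ and $h_{k+1}-h_k\le C_0$. Let $\tau$ be the first $k$ with $h_k\ge0$, and put $\tau=\infty$ if there is none. When $\tau$ is finite, $0\le h_\tau\le C_0$.

If $\chi(W_n/y)\ne0$, then $M_n\ge w_0y(2n+1)^{-d}$. Since $|t|\ge n^{d+1}$, this gives $h_n\ge(\log|t|)/(2d+2)$. As $h_n\le C_0(n-\tau+1)$, it follows that $\tau\le n-c\log|t|$.

Let $\Theta$ be the indicator of this last event, and apply \eqref{remove} to $Y=W_n/y$. On each event $\{\tau=k\}\in\FF_k$, condition \eqref{level} holds for $\xi=t'/y$ whenever $|t|/2\le|t'|\le2|t|$. Proposition \ref{rays} now gives the assertion.
\end{proof}

\subsection{Cancellation along parallel rays}

It remains to prove Proposition \ref{rays}. We condition on $\FF_\tau$ throughout, and we may assume that $\ell$ is large. Put $r=\lfloor\sqrt\ell\rfloor$ and $M=M_\tau$.

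Relabel space and time so that $\tau$ becomes time $0$ and $F_\tau$ attains its maximum at the origin. The final time is now $\ell$, and $W_n=\sum_xF_\ell(x)$. Let
$$\CC=\{(j,x):P(S_j=x)>0\}.$$
For $(j,x)\in\CC$ with $j\le\ell$ we have
\begin{equation}\label{cone}
M(2dA)^{-j}\le F_j(x)\le MA^j .
\end{equation}
Separating the step $e_1$ from the other steps, write
\begin{equation}\label{rec}
F_j(x)=\frac{X(j,x)}{2d}\big(F_{j-1}(x-e_1)+I(j,x)\big),
\end{equation}
where $I(j,x)$ is the sum of $F_{j-1}$ over the neighbours of $x$ other than $x-e_1$. Put $c_1=(2dA)^{-8}$. Call a site $(j,x)$ \emph{fed} if
$$(j,x)\in\CC,\qquad r<j\le2r,\qquad I(j,x)\ge c_1F_{j-1}(x-e_1).$$

\begin{lem}\label{fed}
In every environment there are at least $c\,r^{d+1}$ fed sites.
\end{lem}

\begin{proof}
Fix $(r,x)\in\CC$. For $r\le j\le2r$ put $x_j=x-(j-r)e_1$ and $u_j=F_j(x_j)$. For $j>r$ we have $I(j,x_j)\ge u_{j-1}$, so $u_j\ge u_{j-1}/2dA$ by \eqref{rec}. If $(j,x_j)$ is not fed, then $F_{j-1}(x_j-e_1)\ge u_{j-1}/c_1$, and so $u_j\ge u_{j-1}/(2dAc_1)$.

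Suppose that $m$ of these $r$ sites are not fed. By \eqref{cone},
$$c_1^{-m}(2dA)^{-r}\le u_{2r}/u_r\le(2dA)^{3r},$$
so $m\le r/2$. There are at least $cr^d$ choices of $x$, and they give disjoint segments.
\end{proof}

For $z\in\Z^d$, the \emph{ray} $z$ consists of the sites $v_j(z)=(j,z+je_1)$. Write $X_j(z)=X(v_j(z))$ and $f_j(z)=F_j(z+je_1)$. The quantity $I(v_j(z))$ is a sum of values $f_{j-1}(z')$ with $z'_1>z_1$. This is the triangular structure mentioned in Sect.~1.2.

Only rays in a fixed finite set carry non-zero values of $F$. List these in an order in which $z_1$ is non-increasing. Let $\GG_z$ be the $\sigma$-algebra generated by the weights at times $1,\dots,\ell-1$ on the rays preceding $z$. By \eqref{rec}, all the $I(v_j(z))$ with $j\le\ell$ are $\GG_z$-measurable.

The variable $L_z=f_\ell(z)/X_\ell(z)$ does not involve the weights at time $\ell$, and $W_n=\sum_zL_zX_\ell(z)$. Hence
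\begin{equation}\label{prod}
|\EE e^{i\xi W_n}|\le\EE\prod_z\rho_z,\qquad\rho_z=|\phi(\xi L_z)|,
\end{equation}
where $\phi$ is the characteristic function of $X$. Let $\sigma_z\in[0,1]$ be the number of fed sites on ray $z$, divided by $r$. Both $\rho_z$ and $\sigma_z$ are measurable with respect to $\GG_{z'}$ for every later ray $z'$.

\begin{lem}\label{oneray}
There is $c_2\in(0,1]$ such that
$$\EE[1-\rho_z\mid\GG_z]\ge c_2\,\EE[\sigma_z\mid\GG_z]\qquad\text{for every }z.$$
\end{lem}

\begin{proof}
Condition on $\GG_z$, and drop $z$ from the notation. For $r\le j\le2r$, the variable $L$ is affine in $X_j$, with coefficient
$$\kappa_j=\frac{f_j}{X_j}\,(2d)^{-(\ell-j)}\prod_{i=j+1}^{\ell-1}X_i .$$
This coefficient does not depend on $X_j$.

Suppose that $v_j$ is fed. By \eqref{level} and \eqref{cone},
$$\log(|\xi|\kappa_j)=\zeta_j+\sum_{i=2r+1}^{\ell-1}(\log X_i-\EE\log X),$$
where $\zeta_j$ depends only on $X_1,\dots,X_{2r}$ and $|\zeta_j|\le Cr$. Take $K$ from Lemma \ref{tune}, and define
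$$E_j=\big\{v_j\text{ is fed},\ \ e^{-K}\kappa_0\le|\xi|\kappa_j\le\kappa_0\big\}.$$
That lemma gives $\PP(E_j)\ge c\,r^{-1}\PP(v_j\text{ is fed})$, so
\begin{equation}\label{many}
\sum_j\PP(E_j)\ge c\,\EE\sigma .
\end{equation}

The event $E_j$ does not depend on $X_j$. Let $\alpha(L)$ be an argument of $\phi(\xi L)$. Then $\rho$ is the mean of $\cos(\xi LX_\ell-\alpha(L))$ over $X_\ell$. As a function of $(X_j,X_\ell)$, the phase here has the form required in Lemma \ref{diff}, with $\kappa=\xi\kappa_j$. Thus
\begin{equation}\label{each}
\EE[(1-\rho)\one_{E_j}]\ge c\,\PP(E_j).
\end{equation}

Finally, only boundedly many of the $E_j$ can occur together. Indeed, by \eqref{rec} the numbers $\lambda_j=\kappa_jX_j$ are non-decreasing in $j$, and $\lambda_j\ge(1+c_1)\lambda_{j-1}$ when $v_j$ is fed. On $E_j$ the number $|\xi|\lambda_j$ lies in the fixed interval $[e^{-K}\kappa_0/A,\,A\kappa_0]$. Hence $\sum_j\one_{E_j}\le C$. Summing \eqref{each} over $j$ and using \eqref{many} proves the lemma.
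\end{proof}

\begin{proof}[Proof of Proposition \ref{rays}]
Since $e^u\le1+2u$ on $[0,1]$, we have $\rho_ze^{c_2\sigma_z/2}\le\rho_z+c_2\sigma_z$. By Lemma \ref{oneray},
$$\EE\big[\rho_ze^{c_2\sigma_z/2}\mid\GG_z\big]\le1 .$$
Integrating over the rays in reverse order gives $\EE\prod_z\rho_ze^{c_2\sigma_z/2}\le1$. By Lemma \ref{fed}, $\sum_z\sigma_z\ge cr^d$ in every environment. Therefore $\EE\prod_z\rho_z\le\exp(-c\,\ell^{d/2})$, and \eqref{prod} completes the proof.
\end{proof}

\begin{thebibliography}{DGK}

\bibitem[BG]{BG} J. D. Biggins and D. R. Grey, {\it Continuity of limit random variables in the branching random walk}, J. Appl. Probab. {\bf 16} (1979).

\bibitem[Bi]{Bi} M. Birkner, {\it A condition for weak disorder for directed polymers in random environment}, Electron. Commun. Probab. {\bf 9} (2004).

\bibitem[Bo]{Bo} E. Bolthausen, {\it A note on the diffusion of directed polymers in a random environment}, Comm. Math. Phys. {\bf 123} (1989).

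\bibitem[C]{C} F. Comets, {\it Directed polymers in random environments}, Lecture Notes in Math. {\bf 2175}, Springer, 2017.

\bibitem[CL]{CL} F. Comets and Q. Liu, {\it Rate of convergence for polymers in a weak disorder}, arXiv:1605.05108.

\bibitem[CY]{CY} F. Comets and N. Yoshida, {\it Directed polymers in random environment are diffusive at weak disorder}, Ann. Probab. {\bf 34} (2006).

\bibitem[CTV]{CTV} K. Costello, T. Tao and V. Vu, {\it Random symmetric matrices are almost surely nonsingular}, Duke Math. J. {\bf 135} (2006).

\bibitem[DGK]{DGK} E. Damek, N. Gantert and K. Kolesko, {\it Absolute continuity of the martingale limit in branching processes in random environment}, arXiv:1806.04902.

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, {\it Local entropy averages and projections of fractal measures}, Ann. of Math. {\bf 175} (2012).

\bibitem[JL]{JL} S. Junk and H. Lacoin, {\it The tail distribution of the partition function for directed polymers in the weak disorder phase}, Comm. Math. Phys. (2025).

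\bibitem[L]{L} Q. Liu, {\it Asymptotic properties and absolute continuity of laws stable by random weighted mean}, Stochastic Process. Appl. {\bf 95} (2001).

\bibitem[PS]{PS} V. Petkov and L. Stoyanov, {\it Sharp large deviations for some hyperbolic systems}, Ergodic Theory Dynam. Systems {\bf 35} (2015).

\bibitem[St]{St} C. Stone, {\it A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. {\bf 36} (1965).

\bibitem[V]{V} J. D. Vaaler, {\it Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. {\bf 12} (1985).

\end{thebibliography}

\end{document}
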